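# The Borodin–Kuan kernel by row operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin and Kuan proved that every extreme character of U(∞), in particular every Plancherel character, defines a determinantal point process with an explicit double-integral kernel. We give a one-page proof. It uses Weyl's character formula, a telescoping sum and an induction by row operations, and it needs no form of the Eynard–Mehta theorem. In a separate section we derive the Bessel, sine, Airy and Pearcey limits using explicit contours.

## 1. The theorem and earlier proofs

Every complex contour integral below includes the factor 1/(2πi). Circles are counterclockwise, and δ(p,q) is the Kronecker delta.

An extreme character of U(∞) has the form χ(U) = ∏ G(1/u), where u runs over the eigenvalues of U. The function G is holomorphic in an annulus containing the unit circle, and G(1) = 1. Nothing else about G will be used. The Plancherel characters correspond to

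$$G(u)=\exp\big(\gamma^+(u^{-1}-1)+\gamma^-(u-1)\big),\qquad \gamma^\pm\ge0 .$$

Expand the restriction of χ to U(n) in irreducible characters as $\sum_\lambda c_\lambda\chi^\lambda$. The associated random Gelfand–Tsetlin scheme $\lambda^{(1)}\prec\lambda^{(2)}\prec\cdots$ is defined by giving probability $c_\lambda$ to each initial segment that ends at λ.

Encode a signature of length n by $\mathbf x=(x_1>\dots>x_n)$, where $x_i=\lambda_i-i$. We identify **x** with the list of sites $(n,x_i)$ and call n their *level*. The next signature **y** interlaces with **x** exactly when

$$x_i\le y_i<x_{i-1}\quad(1\le i\le n+1),\qquad x_0=+\infty,\quad x_{n+1}=-\infty. \tag{1}$$

Let X be the random set of all occupied sites.

For sites $p=(n,x)$ and $q=(m,x')$, put

$$F_p(u)=G(u)\,u^x(1-u)^n,\qquad g_q(w)=\frac1{wF_q(w)},$$

$$K(p,q)=\oint_{|u|=r}\oint_{|w-1|=\varepsilon}\frac{F_p(u)g_q(w)}{u-w}\,dw\,du\;-\;1_{n<m}\oint_{|u|=r}\frac{u^{x-x'-1}}{(1-u)^{m-n}}\,du. \tag{2}$$

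Here r < 1, the circle |u| = r lies in the annulus, ε < 1 − r, and G is holomorphic and nonzero on |w − 1| ≤ ε. In the Plancherel case every 0 < r < 1 and 0 < ε < 1 − r is allowed.

**Theorem 1** (Borodin–Kuan). *For every finite set S of sites,*

$$\mathbb P(S\subset X)=\det[K(p,q)]_{p,q\in S}.$$

*The complement of X is determinantal with kernel δ − K.*

This is the main theorem of [BK], on which all the limit theorems there rest. It comprises Theorem 3.2, Corollary 3.3 and the subsequent remark on arbitrary extreme characters.

**Earlier proofs.** The proof in [BK] writes interlacing as a product of determinants with virtual variables and deforms these by distinct parameters. It then applies the Eynard–Mehta theorem [EM] in the version for varying particle number [BFPS, Lemma 3.4], computes a Gram matrix, resums residues and removes the deformation. That lemma rests in turn on the conditional L-ensembles and block-matrix inversion of [BR].

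The shortest route known to me replaces the Gram matrix computation by biorthogonalization, as in [BFPS, BF, As]. It still needs an Eynard–Mehta theorem, proved either as in [BR] or by Cauchy–Binet and Fredholm determinants [J, TW1]. For γ⁻ = 0 the process is a Schur process, so Fock space [OR] and Macdonald operators [Ag] are also available.

**What is new.** The theorem is theirs, and the proof is new as far as I know. We write down one bordered determinant that interpolates between the definition of the measure and the theorem, and verify it one level at a time. There are no virtual variables, deformation, Gram matrix, biorthogonalization, Cauchy–Binet formula, Fredholm determinant or matrix inverse. Section 2 is the entire proof.

Two ingredients are familiar. Summing a determinant over interlacing variables is classical, and is used with the same recurrence in [S, BFPS]. Equation (4) below is the inverse Kasteleyn relation for lozenge tilings (compare [Ke, BF]), although no dimer theory is used.

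## 2. Proof of Theorem 1

For 1 ≤ j ≤ n define

$$\psi_j(n,x)=\oint_{|u|=r}G(u)\,u^x(1-u)^{n-j}\,du .$$

We also allow n = 0 in (2).

**Lemma.**

**(a)** *If λ is encoded by* **x**, *then* $c_\lambda=\det[\psi_j(n,x_i)]_{i,j=1}^n$.

**(b)** *If q has level m, then the function K(·,q), restricted to sites of level at least m, is a linear combination of* $\psi_1,\dots,\psi_m$.

**(c)** *For n ≥ 0 and 1 ≤ j ≤ n,*

$$\sum_{y\ge x}\psi_j(n+1,y)=\psi_j(n,x),\qquad \sum_{y\ge x}(K-\delta)\big((n+1,y),q\big)=K\big((n,x),q\big).$$

*Both sums vanish when taken over all y ∈ ℤ, whereas* $\sum_{y\in\mathbb Z}\psi_{n+1}(n+1,y)=1$. *All these sums converge absolutely.*

*Proof.* (a) By Weyl's formula, the value of $\chi^\lambda$ at $\mathrm{diag}(u_1^{-1},\dots,u_n^{-1})$ is $\det[u_i^{-x_j-1}]$ divided by $\prod_{i<j}(u_j-u_i)=\det[(1-u_i)^{n-j}]$. Hence

$$\det\big[G(u_i)(1-u_i)^{n-j}\big]=\sum_\lambda c_\lambda\det\big[u_i^{-x_j-1}\big].$$

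Compare the Fourier coefficients of $\prod_i u_i^{-x_i-1}$.

(b) The integral $R_q(u)=\oint g_q(w)\,dw/(u-w)$ is the principal part of $g_q$ at 1. It is therefore a linear combination of $(1-u)^{-1},\dots,(1-u)^{-m}$. Formula (2) reads

$$K(p,q)=\oint_{|u|=r}F_p(u)\big(R_q(u)-1_{n<m}\,g_q(u)\big)\,du, \tag{3}$$

which gives (b).

(c) We have $F_{(n,x)}-F_{(n,x+1)}=F_{(n+1,x)}$. Thus $\psi_j(n,x)-\psi_j(n,x+1)=\psi_j(n+1,x)$, and

$$K((n,x),q)-K((n,x+1),q)=(K-\delta)((n+1,x),q). \tag{4}$$

The δ appears because the indicator in (3) changes when n + 1 = m, which contributes $-\oint u^{x-x'-1}du$.

The integrand in (3) has no pole at 1. If n ≥ m, the factor $(1-u)^n$ cancels it, and if n < m, the difference $R_q-g_q$ is regular there. So K((n,x),q), as a sequence in x, consists of the Laurent coefficients of a function holomorphic in the annulus. It therefore decays exponentially as x → ±∞. The same holds for $\psi_j(n,x)$. Telescoping proves all the claims except the last, and the last sum is G(1) = 1. ∎

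Let $\Psi_n(p)$ be the row $(\psi_1(p),\dots,\psi_n(p))$. We prove the following statement, whose case n = 0 is the formula in Theorem 1.

**Claim.** *Let τ be an initial segment of length n ≥ 0 ending at* **x**, *and let S be a finite set of sites of levels greater than n. Then*

$$\mathbb P(\text{the scheme begins with }\tau,\ S\subset X)=B_n(\mathbf x,S):=\det\begin{pmatrix}\Psi_n(\mathbf x)&K(\mathbf x,S)\\ \Psi_n(S)&K(S,S)\end{pmatrix}.$$

The rows are indexed by the sites of **x** and then by those of S. The same order on S is used for rows and columns.

*Proof.* Fix N, consider sets S with levels in (n,N], and use downward induction on n. For n = N the set S is empty, and the claim is (a).

Let n < N. Write $S=S_0\cup S'$, where $S_0$ is the part at level n + 1 and S′ is the rest. For **y** satisfying (1), put

$$E(\mathbf y)=\det\begin{pmatrix}\Psi_{n+1}(\mathbf y)&(K-\delta)(\mathbf y,S)\\ \Psi_{n+1}(S)&K(S,S)\end{pmatrix}.$$

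*Step 1: evaluate E(**y**).* Suppose some $q\in S_0$ is not in **y**. Then column q contains no δ-term. By (b) it is a combination of the first n + 1 columns, so E(**y**) = 0.

Otherwise each $q\in S_0$ labels two rows, one in each block. Subtract the upper from the lower. The result is a unit row with its 1 on the diagonal. Deleting these rows and the corresponding columns leaves $B_{n+1}(\mathbf y,S')$. In both cases, by the induction hypothesis,

$$E(\mathbf y)=\mathbb P(\text{the scheme begins with }(\tau,\mathbf y),\ S\subset X).$$

*Step 2: sum over **y**.* The $y_i$ range independently over the intervals (1), and $y_i$ occurs only in row i. So we may sum each row separately.

Then replace the first n + 1 rows by their successive partial sums. For i ≤ n, row i is now summed over $y\ge x_i$, and row n + 1 is summed over all of ℤ.

By (c), row n + 1 is a unit row with its 1 on the diagonal. Delete it and column n + 1. By (c) again, what remains is $B_n(\mathbf x,S)$. ∎

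Finally, inclusion–exclusion gives $\mathbb P(S\cap X=\varnothing)=\det[(\delta-K)(p,q)]_{p,q\in S}$. **This completes the proof of Theorem 1.**

## 3. The scaling limits

We now take the Plancherel characters and derive the limits in [BK, Theorems 4.1, 4.2, 4.6, 4.7, 4.9]. There the contours are obtained case by case from pictures of level sets. Here, when γ± grow linearly, one circle and one explicit curve serve for the bulk and all the edges. The saddle-point scheme is that of [OR, BK], and the curve is analogous to Biane's curve for free convolution [Bi].

Let D be a bounded open set with piecewise smooth boundary, with $1\in D$ and $0\notin\overline D$. Suppose the circle |u| = ρ meets ∂D in finitely many points. The residue theorem gives

$$\oint_{\partial D}\frac{g_q(w)}{u-w}\,dw=R_q(u)-1_D(u)g_q(u).$$

The integrand of (3) is holomorphic on ℂ∖{0}, so we may move its circle to radius ρ. This yields

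$$K(p,q)=\oint_{|u|=\rho}\big(1_D(u)-1_{n<m}\big)\frac{u^{x-x'-1}}{(1-u)^{m-n}}\,du+I(p,q), \tag{5}$$

$$I(p,q)=\oint_{|u|=\rho}\left(\oint_{\partial D}\frac{F_p(u)}{F_q(w)}\,\frac{dw}{w(u-w)}\right)du .$$

We will also use the elementary bound, uniform for ρ and |w| in compact subsets of (0,∞),

$$\int_{|u|=\rho}\frac{|du|}{|u-w|}\le C\Big(1+\big|\log\big||w|-\rho\big|\big|\Big). \tag{6}$$

### 3.1. The contours

For a, b > 0 and real c, put

$$A(u)=\frac au+bu+c\log u+\log(1-u),\qquad h(u)=\frac au-bu+\frac u{1-u}.$$

Then $uA'(u)=c-h(u)$. Let Q(c) be the discriminant of the cubic $u^2(1-u)A'(u)$. Define

$$D=\{u\ne0:\ |1-u|^2(a|u|^{-2}+b)<1\},\qquad \Gamma=\partial D. \tag{7}$$

**Contour lemma.** *There is a critical point z of A, with Im z ≥ 0 and depending continuously on (a,b,c), such that*

$$\operatorname{Re}A(u)<\operatorname{Re}A(z)<\operatorname{Re}A(w)\qquad\text{for } |u|=|z|,\ w\in\Gamma,\ \ u,w\notin\{z,\bar z\}. \tag{8}$$

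*The part of the circle |u| = |z| in D is, up to endpoints, the arc |arg u| < arg z.*

*Proof.* In polar coordinates D is given by

$$\cos\theta>\mu(r):=\frac1{2r}\Big(1+r^2-\frac{r^2}{a+br^2}\Big).$$

On |u| = r, the derivative of Re A with respect to cos θ is $r(ar^{-2}+b-|1-u|^{-2})$. This has the sign of μ(r) − cos θ. So the maximum M(r) of Re A on that circle is attained exactly at $w(r)=re^{i\theta(r)}$ and its conjugate, where θ(r) ∈ [0,π] and cos θ(r) is μ(r) truncated to [−1,1]. Every point of Γ is such a maximum point.

Since

$$\operatorname{Im}h(u)=\operatorname{Im}u\cdot\big(|1-u|^{-2}-a|u|^{-2}-b\big), \tag{9}$$

the continuous function H(r) = h(w(r)) is real. Differentiating along w(r) gives $rM'(r)=c-H(r)$.

Hadamard's three circles theorem, applied to $(1-u)e^{a/u+bu}$, says that M is convex in log r. So H is nonincreasing. It is strictly decreasing because h takes each value at most three times. For small and large r we have w(r) = r, so H runs from +∞ to −∞.

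Take z = w(ρ), where H(ρ) = c. Then A′(z) = 0, and M has its strict minimum at ρ. This gives (8). Continuity follows because H is jointly continuous and strictly monotone in r. ∎

We can also locate z. The real points of Γ are the real zeros of h′, that is, the solutions of

$$a(1-1/x)^2+b(1-x)^2=1.$$

A multiple root of a real cubic is real, so the h-values of these points are exactly the real roots of Q. The left side decreases on (0,1), increases on (1,∞), and is strictly convex on (−∞,0). Hence there are two positive solutions and at most two negative ones. Since H decreases:

- z > 0 when c is at or beyond the extreme real roots of Q;
- z < 0 when c is at or between the middle roots, if these exist;
- z is nonreal otherwise.

If Q(c) = 0, then z is the multiple critical point.

### 3.2. Statement

Let $p_i=(n_i,x_i)$, for 1 ≤ i ≤ k, be distinct sites depending on N. A matrix "tends to $\mathcal L$" if it converges entrywise to $\mathcal L$ after conjugation by a diagonal matrix. Its determinant then tends to $\det\mathcal L$.

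**Theorem 2.**

**(i) Bessel.** *Let $N\gamma^\pm\to a>0$ and $n_i/N\to t_i>0$. Let the $x_i$ be fixed and the pairs $(t_i,x_i)$ distinct. Then $K(p_i,p_j)$ tends to*

$$\oint_{|u|=1}\oint_{|w|=2}\frac{e^{1/u-at_iu}\,u^{x_i}}{e^{1/w-at_jw}\,w^{x_j+1}}\frac{dw\,du}{w-u}-1_{t_i<t_j}\oint_{|u|=1} u^{x_i-x_j-1}e^{a(t_j-t_i)u}\,du .$$

**(ii) Bulk, fixed parameters.** *Fix γ⁺ > 0 and γ⁻ ≥ 0. Let $(n_i-N)/\sqrt N\to t_i$ and $x_i/\sqrt N\to c$. Let the $x_i-x_j$ be constant and the pairs $(t_i,x_i-x_1)$ distinct. Then $K(p_i,p_j)$ tends to*

$$\oint_{|u|=\sqrt{\gamma^+}}\big(1_{2\operatorname{Re}u>c}-1_{t_i<t_j}\big)u^{x_i-x_j-1}e^{(t_j-t_i)u}\,du .$$

**(iii) Bulk, growing parameters.** *Let $(\gamma^+,\gamma^-,x_i,n_i)/N\to(a,b,c,1)$, with a, b > 0 and Q(c) ≠ 0. Let the differences $p_i-p_j$ be constant. Then $K(p_i,p_j)$ tends to*

$$\oint_{|u|=|z|}\big(1_{|\arg u|<\arg z}-1_{n_i<n_j}\big)u^{x_i-x_j-1}(1-u)^{n_i-n_j}\,du .$$

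**(iv) Airy and Pearcey.** *Let a, b > 0 and Q(c) = 0. Define a real β ≠ 0 by*

$$A(ze^\zeta)-A(z)=P(\beta\zeta)+O(\zeta^{d+1}).$$

*Here d = 3 and P(U) = U³/3 at a double critical point, while d = 4, P(U) = −U⁴/4 and β > 0 at a triple one. Put $L=\beta N^{1/d}$. Suppose $\gamma^+=aN+o(N^{1/d})$, $\gamma^-=bN+o(N^{1/d})$, and*

$$\frac{z(n_i-N)}{2(1-z)^2L^2}\to\tau_i,\qquad \frac1L\Big(x_i-cN-\frac z{1-z}(n_i-N)\Big)\to s_i,$$

*with the pairs $(\tau_i,s_i)$ distinct. Let $\mathcal K=K$ if z > 0 and $\mathcal K=\delta-K$ if z < 0. Put $\Phi_i(U)=P(U)-\tau_iU^2+s_iU$. Then $|L|\,\mathcal K(p_i,p_j)$ tends to*

$$\iint e^{\Phi_i(U)-\Phi_j(W)}\frac{dU\,dW}{U-W}-\frac{1_{\tau_i<\tau_j}}{\sqrt{4\pi(\tau_j-\tau_i)}}\exp\Big(-\frac{(s_i-s_j)^2}{4(\tau_j-\tau_i)}\Big). \tag{10}$$

*For d = 3, U runs upward along the rays of arguments ±π/3, and W upward along those of arguments ±2π/3. For d = 4, U runs up the imaginary axis, and W runs from $\pm\infty e^{i\pi/4}$ to 0 and from 0 to $\pm\infty e^{-i\pi/4}$.*

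In (ii) and (iii), an empty or full arc makes the matrix triangular, with determinant 0 or 1 respectively. Otherwise we obtain the two extended sine kernels of [BK].

In (iv) with d = 4, the sign of P is forced by (8). Also z < 0, because the roots of the cubic have product −a/b. Formula (10) is then the extended Pearcey kernel [TW2], with a linear change of time. For d = 3 it is conjugate to the extended Airy kernel at times $\tau_i$ and positions $\tau_i^2-s_i$ [J, §2.2].

The statement makes some corrections to the arXiv text of [BK]:

- The limiting points are required to be distinct.
- At an edge we specify a rate for γ± and centre with the actual $n_i-N$. This is needed because an arbitrary o(N) error can exceed the scaling window.
- The choice between particles and holes is made by the sign of z.
- The contour convention in (i) and some numerical factors in the Pearcey case differ from the printed ones.

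### 3.3. Proofs

**(i)** Use (5) with ρ = γ⁺ and D = {2γ⁺ < |w| < 3}. The circle |w| = 3 contributes an exponentially small amount, because |1 − w| ≥ 2 there. On the other circles, rescale u and w by γ⁺. Up to a constant, $F_{p_i}(\gamma^+u)$ converges uniformly to $u^{x_i}e^{1/u-at_iu}$. This gives the stated limit with the indicator $1_{n_i<n_j}$. We may replace it by $1_{t_i<t_j}$, since the limiting single integral vanishes when $t_i=t_j$ and i ≠ j.

**(ii)** Write γ = γ⁺ and $c_N=x_1/\sqrt N$. Up to a constant,

$$F_{p_i}(u/\sqrt N)=e^{\sqrt N A_N(u)}f_i(u),\qquad A_N(u)=\gamma/u-u+c_N\log u,$$

where $f_i(u)\to u^{x_i-x_1}e^{-t_iu-u^2/2}$ locally uniformly on ℂ∖{0}. Moreover,

$$\operatorname{Re}A_N(\sqrt\gamma\,e^{s+i\theta})=c_N\log\sqrt\gamma+c_Ns-2\sqrt\gamma\cos\theta\,\sinh s .$$

This is constant for s = 0. Put $\ell(\theta)=c_N-2\sqrt\gamma\cos\theta$ and fix a small η > 0. At s = ηℓ(θ), the expression exceeds that constant by at least ηℓ²/2.

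Use (5) with $\rho=\sqrt{\gamma/N}$, and let D be the region between the curve $\rho e^{\eta\ell(\theta)+i\theta}$ and the circle |w| = 3. The latter circle is again negligible. By (6), the rest of I is, after conjugation, at most

$$C\int_{-\pi}^{\pi}e^{-\eta\sqrt N\ell^2/2}\big(1+|\log|\ell||\big)\,d\theta .$$

The first factor tends to 0 in L² by bounded convergence. The second is bounded in L², as one sees by factoring the quadratic polynomial $e^{i\theta}\ell(\theta)$ in $e^{i\theta}$. So I → 0.

The circle lies in D exactly where ℓ < 0. The single integral in (5) therefore has the stated limit, with ties $t_i=t_j$ treated as in (i).

**(iii)** Assume $n_1$ is the lowest level. Replace N by $n_1$ and (a,b,c) by $(\gamma^+,\gamma^-,x_1)/n_1$, which has the same limit. Up to a constant,

$$F_{p_i}(u)=e^{NA(u)}u^{x_i-x_1}(1-u)^{n_i-n_1}.$$

Use (5) with the domain (7) and ρ = |z|. The single integral converges by the contour lemma. By (6) and (8),

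$$|I|\le C\int_\Gamma e^{-N(M(|w|)-M(\rho))}\Big(1+\big|\log\big||w|-\rho\big|\big|\Big)|dw| .$$

The curves Γ are uniformly bounded quartics, so their lengths are bounded. For fixed η > 0, the part with $\big||w|-\rho\big|\ge\eta$ thus contributes an exponentially small amount.

Since Q(c) ≠ 0, the limit of μ(ρ) is not ±1. For small η, the remaining part of Γ is therefore empty or consists of two arcs θ = ±arccos μ(r) of bounded slope. It contributes O(η log(1/η)). Hence I → 0.

**(iv)** Use (5) with the domain (7) and ρ = |z|. Conjugate so that each $F_{p_i}$ is divided by $F_{p_i}(z)$. If z > 0, the circle misses D. If z < 0, it lies in D except for the point z. In both cases

$$\mathcal K(p_i,p_j)=\operatorname{sgn}(z)\,I-1_{z(n_j-n_i)>0}\oint_{|u|=|z|}\frac{F_{p_i}(u)}{F_{p_j}(u)}\frac{du}u. \tag{11}$$

*The double integral.* Write $u=ze^\zeta$ near z. Choose a holomorphic coordinate ξ = βζ + O(ζ²), real on the real axis, in which A − A(z) = P(ξ) exactly. A small disc |ξ| ≤ η splits into 2d sectors on which Re P has alternating signs. By (8), the half-branches of the circle lie in negative sectors and those of Γ lie in positive sectors.

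The circle is tangent to the imaginary ξ-axis. It runs upward if β > 0 and downward if β < 0. By (9), D is given locally by

$$z\left(\frac{\operatorname{Im}P'(\xi)}{\operatorname{Im}\xi}+O(|\xi|^{d-1})\right)<0 .$$

For d = 3, it follows that Γ is also tangent to the imaginary axis, and runs upward exactly when z > 0. For d = 4, the branches of Γ have directions ±π/3 and ±2π/3, and D consists of the upper and lower wedges.

Move each half-branch, within its sector, onto the bisector followed by an arc of |ξ| = η. Move w first, after which the double integral converges absolutely, and then move u. The two variables use disjoint sectors, so no residue arises. The bisectors are the rays in (10). The orientations agree with those in (10) up to the factor sgn(β) for U and sgn(z) for W.

Off these rays, (8) holds with a fixed margin, so the contribution is exponentially small. On the rays put $U=N^{1/d}\xi$, and define W likewise. With $v=z/(1-z)$ and $\sigma=z/(1-z)^2$, we have

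$$\log\frac{1-ze^\zeta}{1-z}=-v\zeta-\frac\sigma2\zeta^2+O(\zeta^3). \tag{12}$$

Consequently the logarithm of the normalized $F_{p_i}(u)$ tends to $\Phi_i(U)$ for fixed U, and it equals $P(U)+O(|U|+|U|^2)$ uniformly. Also

$$\frac{L\,du\,dw}{w(u-w)}\longrightarrow\frac{dU\,dW}{U-W}.$$

The rescaled integrand is dominated by the integrable function

$$C\,e^{-(|U|^d+|W|^d)/(2d)}\big/\big(|U|+|W|\big).$$

So |L| sgn(z) I tends to the double integral in (10).

*The single integral.* Suppose the indicator in (11) is 1. Put $\nu=|n_i-n_j|$ and $\Delta=x_i-x_j-v(n_i-n_j)$. Multiplied by |L|, the integral is

$$\frac{|L|}{2\pi}\int_{-\pi}^{\pi}e^{i\Delta\theta}\varphi(\theta)^\nu\,d\theta,\qquad \varphi(\theta)=\Big(e^{iv\theta}\,\frac{1-ze^{i\theta}}{1-z}\Big)^{-\operatorname{sgn}z}.$$

By (12), $\varphi(\theta)=\exp(-|\sigma|\theta^2/2+O(\theta^3))$. Since |φ| < 1 for 0 < |θ| ≤ π, there is κ > 0 with $|\varphi(\theta)|\le e^{-\kappa\theta^2}$. Furthermore $\Delta/L\to s_i-s_j$ and $\nu|\sigma|/(2L^2)\to\tau_j-\tau_i$.

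If $\tau_i<\tau_j$, the substitution θ = t/L and dominated convergence give the Gaussian in (10).

If $\tau_i=\tau_j$, then $s_i\ne s_j$ and ν = o(L²). Integrate by parts twice. The boundary terms cancel by periodicity, and $(\varphi^\nu)''=O\big((\nu+\nu^2\theta^2)e^{-\kappa\nu\theta^2}\big)$. The expression is therefore $O(|L|\sqrt\nu/\Delta^2)$, which tends to 0.

If $\tau_i>\tau_j$, the indicator in (11) is eventually 0. ∎
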